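\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\BQ}}
\newcommand{\Fb}{\overline{\BF}_p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Ve}{\mathrm{Vec}}
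\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}

\title{ON FUSION CATEGORIES OF GLOBAL DIMENSION ZERO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a fusion category of global dimension zero in characteristic $p$ has Frobenius-Perron dimension greater than $p/2$, so that all smaller fusion categories lift to characteristic zero. We also show that in odd characteristic $p$ a formal codegree is a $d$-number unless it lies in every prime above $p$.
\end{abstract}

\section{Introduction and statements of results}

We study how large the characteristic of the ground field can be when a fusion category of given size has global dimension zero. Unless stated otherwise, the ground field $k$ is algebraically closed of characteristic $p>0$. For a fusion category $\C$ we write $\cO(\C)$ for the set of isomorphism classes of simple objects and $K(\C)$ for the Grothendieck ring.

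\begin{definition}\cite{ENO}
The global dimension of $\C$ is $\dim(\C)=\sum_{V\in\cO(\C)}|V|^2\in k$. Here $|V|^2$ is the squared norm, which equals $\dim(V)\dim(V^\ast)$ when $\C$ is pivotal. We call $\C$ degenerate if $\dim(\C)=0$.
\end{definition}

No fusion category over $\BC$ is degenerate, and every non-degenerate fusion category over $k$ lifts to characteristic zero \cite[Theorems 2.3 and 9.3]{ENO}. New phenomena in characteristic $p$ can therefore come only from degenerate categories.

\begin{example}\label{examples}
(i) The category $\Ve_G$ is degenerate exactly when $p$ divides $|G|$. In particular there is a degenerate category of Frobenius-Perron dimension $p$.\\
(ii) The Verlinde category $\Ver_p$ (see \cite{O2}) is degenerate for $p\geq5$. So is the even part $\Ver_5^+$, whose Frobenius-Perron dimension is $(5+\sqrt5)/2<5$.\\
(iii) For a semisimple Hopf algebra $H$ we have $\dim(\Rep(H))=\Tr(S^2)$. By \cite{LR}, the category $\Rep(H)$ is degenerate exactly when $H$ is not cosemisimple.
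\end{example}

The problem of bounding $p$ arose first in case (iii), in connection with Kaplansky's fifth conjecture. For $d=\dim(H)>2$, Sommerh\"auser \cite{So} showed that degeneracy forces $p\leq(2d^2)^{2d^2-4}$, and Etingof and Gelaki \cite[Theorem 4.2]{EG} lowered this to $p\leq d^{\varphi(d)/2}$. They lift the global dimension to a totally positive algebraic integer and take its norm. For an arbitrary degenerate fusion category of rank $r$ the same reasoning gives
\begin{equation}\label{old}
p\leq\FP(\C)^r
\end{equation}
(see section 2). We know of no better general bound in the literature. In rank two, Gelaki \cite[Theorem 7.1]{Ge} recently found congruence conditions on $p$. There is thus a wide gap between \eqref{old} and the linear growth seen in Example \ref{examples}(i), and our purpose is to close it.

The exponent in \eqref{old} appears because degeneracy places a certain algebraic integer, a formal codegree, in just one prime above $p$. Recall that an algebraic integer is a $d$-number if it generates a Galois invariant ideal in the ring of all algebraic integers. Ostrik \cite[Theorem 1.2]{O1} proved that formal codegrees of fusion categories over $\BC$ are $d$-numbers. His proof uses the modular data of the center, which a degenerate category does not have. Our first theorem recovers the part of his result that we need.

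\begin{theorem}\label{codegree}
Let $\C$ be a fusion category over $k$, and assume that $p$ is odd or that $\C$ is pivotal. Let $f$ be a formal codegree of $K(\C)$. Then either $f$ lies in every prime above $p$, or $f$ is a $d$-number lying in no prime above $p$.
\end{theorem}

The main result is the following linear bound. Both theorems are proved in section 4.

\begin{theorem}\label{main}
If $\C$ is a degenerate fusion category in characteristic $p$, then $p<2\FP(\C)$.
\end{theorem}

No fiber functor, integrality, braiding or pivotal structure is assumed. Combining this with \cite[Theorem 9.3]{ENO} gives:

\begin{corollary}
Every fusion category $\C$ in characteristic $p\geq2\FP(\C)$ lifts to the ring of Witt vectors of $k$. In particular, $K(\C)$ is the Grothendieck ring of a fusion category in characteristic zero.
\end{corollary}

By Example \ref{examples}(i), the order of growth in Theorem \ref{main} is optimal. We do not determine the best constant. Example \ref{examples}(ii) shows that it lies between $(5-\sqrt5)/2$ and $2$. We also leave open whether $\FP(\C)$ must lie in a prime above $p$ when $\C$ is degenerate.

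\subsection{Acknowledgments}
The plan of the proof comes from Thornton's theorem that near-group categories are spherical \cite[Section 2]{T}. He passes to the sphericalization, compares its global and Frobenius-Perron dimensions by means of an algebraic integer, and multiplies this integer by its Galois conjugate. Gelaki \cite{Ge} used the first of these steps in characteristic $p$. Thornton's algebraic integer is supplied by \cite[Proposition 8.22]{ENO}, which is a result in characteristic zero, and Proposition \ref{galois} below is our substitute for it.

The proof of that proposition borrows several known ideas. The description of Frobenius-Schur indicators by rotations, and their relation to the twist, are due to Ng and Schauenburg \cite{NS1,NS2}. Reducing the $\ell$-th indicator modulo $\ell$ is the idea behind the Cauchy theorem of Kashina, Sommerh\"auser and Zhu \cite{KSZ}. We also use Ocneanu's tube algebra (see \cite{I}) and the transfer matrix of a face model (see \cite{B}).

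\section{Formal codegrees and sphericalization}

In this section we collect the facts about Grothendieck rings that are needed for the two theorems.

\subsection{Formal codegrees}

Let $\D$ be a fusion category and $R=K(\D)$. Let $\tau:R\to\BZ$ be the coefficient of $\one$. For simple $U,V$ we have $\tau(UV^\ast)=\delta_{U,V}$. Hence $\tau$ is a trace, meaning that $\tau(xy)=\tau(yx)$, and the pairing $\tau(xy)$ is perfect.

Let $\Qb\subset\BC$ be the field of algebraic numbers. The algebra $R\otimes\Qb$ is semisimple. The letter $E$ will always range over its irreducible representations, and $\chi_E$ is the character of $E$. The formal codegrees $f_E$ (see \cite{O1}) are defined by
\begin{equation}\label{tau}
\tau=\sum_E\frac{\chi_E}{f_E}.
\end{equation}
The group $\Gal(\Qb/\BQ)$ permutes the $E$, and $\sigma(f_E)=f_{\sigma E}$.

Let $\rho$ be a realization of $E$ by complex matrices. Let $e_\rho$ be the idempotent which acts on $E$ as the first diagonal matrix unit and acts by zero on the other irreducible representations. By \eqref{tau},
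\begin{equation}\label{unit}
e_\rho=\frac1{f_E}\sum_{U\in\cO(\D)}\rho(U^\ast)_{11}\,U,\qquad\text{and hence}\qquad f_E=\sum_{U\in\cO(\D)}\rho(U^\ast)_{11}\,\rho(U)_{11}.
\end{equation}
We will use two kinds of realization.

An \emph{integral} realization has algebraic integer entries. One exists because a lattice over the integers of a number field becomes free after a finite extension.

A \emph{unitary} realization has $\rho(U^\ast)$ adjoint to $\rho(U)$. One exists because the regular representation has this property in the basis $\cO(\D)$. In that case the operator norm of $\rho(U)$ is at most $\FP(U^\ast\otimes U)^{1/2}=\FP(U)$.

In particular, $f_E$ is a totally positive algebraic integer.

The function $\sum_E\chi_E$ takes values in $\BZ$ on $R$. Since $\tau$ is perfect, there is an element $z\in R$ with
\begin{equation}\label{z}
\tau(zx)=\sum_E\chi_E(x)\qquad\text{for all }x\in R.
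\end{equation}
By \eqref{tau}, $z$ is central and acts on $E$ by the scalar $f_E$.

\subsection{Sphericalization in odd characteristic}

Suppose that $p$ is odd. Every fusion category $\C$ has a sphericalization $\tilde\C$; see \cite[Remark 3.1]{ENO}, and \cite[Section 2.3.2]{Ge} for positive characteristic. This is a spherical fusion category with a tensor functor to $\C$, and it has the following properties.

Each $V\in\cO(\C)$ has exactly two simple preimages $V_+$ and $V_-$, and these exhaust $\cO(\tilde\C)$. With $\one_+$ the unit object, we have
$$\one_-\otimes V_\pm\simeq V_\mp\simeq V_\pm\otimes\one_-,\qquad \dim(V_\pm)^2=|V|^2.$$
It follows that $\FP(V_\pm)=\FP(V)$ and $\dim(\tilde\C)=2\dim(\C)$.

\begin{lemma}\label{half}
Every formal codegree of $K(\tilde\C)$ has the form $f_E=2g_E$, where $g_E$ is an algebraic integer all of whose conjugates lie in the interval $(0,\FP(\C)]$. If $E$ factors through $K(\C)$, then $g_E$ is its formal codegree as a representation of $K(\C)$.
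\end{lemma}

\begin{proof}
The class of $\one_-$ is central of order two, so it acts on $E$ by a sign. Thus $V_+$ and $V_-$ contribute equally to the second sum in \eqref{unit}, and $f_E=2g_E$ with
$$g_E=\sum_{V\in\cO(\C)}\rho((V_+)^\ast)_{11}\,\rho(V_+)_{11}.$$
An integral realization shows that $g_E$ is an algebraic integer. A unitary one shows that $0<g_E\leq\sum_V\FP(V)^2=\FP(\C)$. The same holds for the conjugates $g_{\sigma E}$. The last claim is \eqref{unit} for $K(\C)$.
\end{proof}

\subsection{Change of ground field}\label{field}

Let $\D$ be a pivotal fusion category over $k$. After a choice of bases, its associativity, duality and pivotal constraints and their inverses are described by finitely many scalars satisfying polynomial identities. These scalars generate an $\BF_p$-algebra of finite type. Reducing modulo a maximal ideal gives a pivotal fusion category over $\Fb$ with the same Grothendieck ring, and it is degenerate if $\D$ is.

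For the rest of this section and in section 3, $\D$ is a pivotal fusion category over $k=\Fb$, and $R=K(\D)$.

Let $W$ be the ring of Witt vectors of $\Fb$, and put $R_W=R\otimes W$. Let $v$ be the valuation on an algebraic closure of $W[1/p]$, normalized by $v(p)=1$. We fix an embedding of $\Qb$ in this field. This amounts to choosing a prime above $p$, and the choice is arbitrary.

For an idempotent $e\in R_W$, let $d_E(e)=\chi_E(e)$ be its rank on $E$, and let $b(e)=\sum_Ed_E(e)$. By \eqref{tau},
\begin{equation}\label{taue}
\sum_E\frac{d_E(e)}{f_E}=\tau(e)\in W.
\end{equation}

\subsection{Some lemmas on idempotents}

If $x\in R_W$ is nilpotent modulo $p$, then its eigenvalues on every $E$ have positive valuation. By \eqref{z} we get
\begin{equation}\label{nil}
\tau(zx)\in pW\qquad\text{whenever $x$ is nilpotent modulo }p.
\end{equation}

\begin{lemma}\label{local}
Let $e\in R_W$ be a primitive idempotent.\\
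(a) We have $\sum_Ed_E(e)\,v(f_E)\geq b(e)-1$.\\
(b) If $d_E(e)>0$, then $v(f_E)=0$ if and only if $b(e)=1$.
\end{lemma}

\begin{proof}
The ring $\Lambda=eR_We$ is local with residue field $k$, and $\tau$ restricts to a perfect pairing on it. If $x$ is in the radical of $\Lambda$, then \eqref{nil} gives $\tau(zxy)\in pW$ for all $y\in\Lambda$, so $zx\in p\Lambda$. Thus multiplication by $z$ on $\Lambda$ has rank at most one modulo $p$. Its eigenvalues are the $f_E$, with multiplicities $d_E(e)^2$.

(a) By the rank bound, the $j$-th exterior power of this operator is divisible by $p^{j-1}$. Hence any product of $j$ of its eigenvalues has valuation at least $j-1$. Take $d_E(e)$ copies of each $f_E$.

(b) If $b(e)=1$, then $1/f_E\in W$ by \eqref{taue}, so $v(f_E)=0$. Conversely, suppose $v(f_E)=0$. Then $ze$ is not in the radical of $\Lambda$, so it is a unit. Multiplication by $z$ on $\Lambda/p\Lambda$ is now invertible and of rank at most one. Hence $\Lambda$ has rank one, and $b(e)=1$.
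\end{proof}

\begin{lemma}\label{bad}
If $\D$ is degenerate, then $v(f_E)>0$ for some $E$.
\end{lemma}

\begin{proof}
Let $\omega=\sum_{U\in\cO(\D)}\dim(U^\ast)U\in R\otimes k$. Frobenius reciprocity gives $x\omega=\dim(x)\omega$ for all $x\in R\otimes k$. In particular $\omega^2=\dim(\D)\omega=0$. By \eqref{nil},
$$0=\tau(z\omega)=\dim(z)\tau(\omega)=\dim(z)$$
in $k$. So $z$ is not invertible in $R\otimes k$, and one of its eigenvalues $f_E$ has positive valuation.
\end{proof}

For odd $p$ these lemmas already imply \eqref{old}. Indeed, some $g_E$ lies in a prime above $p$. It has at most $r$ conjugates, since at most $r$ irreducible representations give a prescribed sign to $\one_-$. So $p$ divides a positive integer which is at most $\FP(\C)^r$.

\section{Lifted Frobenius-Schur indicators}

Here we show that the sum \eqref{taue} stays integral after Galois conjugation.

\begin{proposition}\label{galois}
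Let $e\in R_W$ be an idempotent and let $\sigma\in\Gal(\Qb/\BQ)$. There is a trace $\nu:R\to W$, whose values are algebraic integers, such that its $W$-linear extension satisfies
$$\nu(e)=\sum_E\frac{d_E(e)}{\sigma(f_E)}.$$
In particular, the right hand side lies in $W$.
\end{proposition}

The trace $\nu$ will be the $\ell$-th Frobenius-Schur indicator, lifted to characteristic zero, for a suitable prime $\ell$. We first show that its value at $e$ is periodic in $\ell$, and then we compute this value modulo $\ell$. Throughout, $q$ and $Q$ denote powers of $p$.

\subsection{Brauer traces}

For an operator $A$ on a finite dimensional vector space over $k$, let $\Br(A)\in W$ be the sum of the Teichm\"uller lifts of its eigenvalues, counted with multiplicity. This is an algebraic integer. If $\phi$ is the Frobenius automorphism of $W$, then $\Br(A^p)=\phi(\Br(A))$. The following congruence is classical.

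\begin{lemma}\label{gauss}
If $\tilde A$ is a matrix over $W$ with reduction $A$, then $\Tr(\tilde A^q)\equiv\Br(A^q)\pmod{pq}$.
\end{lemma}

\begin{proof}
Expand $\Tr((\tilde A+pB)^q)$ into words, and group the words into orbits under cyclic rotation. A word whose orbit has size $q/s$ is an $s$-th power. If it contains the letter $pB$, it does so at least $s$ times, so its orbit contributes a multiple of $p^sq/s$. This is divisible by $pq$. Therefore $\Tr(\tilde A^q)$ modulo $pq$ depends only on $A$.

It also depends only on the conjugacy class of $A$, since invertible matrices lift to invertible matrices. Take $A$ triangular, and lift it to a triangular matrix with Teichm\"uller entries.
\end{proof}

\subsection{Rotations and indicators}

We take $\D$ to be strictly pivotal \cite{NS1}. The two pairs of duality morphisms are
$$\ev_X:X^\ast\otimes X\to\one,\qquad\coev_X:\one\to X\otimes X^\ast,$$
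$$\ev'_X:X\otimes X^\ast\to\one,\qquad\coev'_X:\one\to X^\ast\otimes X.$$
For objects $U$ and $V$, define $r_U:\Hom(\one,U\otimes V)\to\Hom(\one,V\otimes U)$ by
$$r_U(h)=(\ev_U\otimes\id_{V\otimes U})(\id_{U^\ast}\otimes h\otimes\id_U)\,\coev'_U.$$
These maps are natural, $r_{U\otimes U'}=r_{U'}r_U$, and $r_U$ is the identity when $V=\one$; see \cite{NS1}. Write $r_{X,M}$ for the operator $r_X$ on $\Hom(\one,X^{\otimes M})$. Then
\begin{equation}\label{rot}
r_{X,M}^M=\id,\qquad r_{X^{\otimes Q},M}=r_{X,QM}^Q.
\end{equation}
For a prime $\ell\neq p$, put $\nu_\ell(X)=\Br(r_{X,\ell})$.

\begin{lemma}\label{indicator}
The function $\nu_\ell$ extends to a trace $R\to W$. For every object $X$, the algebraic integer $\nu_\ell(X)$ is congruent to $\tau(X^\ell)$ modulo every prime above $\ell$.
\end{lemma}

\begin{proof}
The space $\Hom(\one,(U\oplus V)^{\otimes\ell})$ is a direct sum indexed by the words of length $\ell$ in $U$ and $V$, and the rotation permutes the summands cyclically. A non-constant word has an orbit of size $\ell$. On the sum over such an orbit, the rotation is conjugate to its multiple by a primitive $\ell$-th root of unity, so its Brauer trace is zero. Hence $\nu_\ell$ is additive.

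The operators $r_{U\otimes V,\ell}=r_Vr_U$ and $r_{V\otimes U,\ell}=r_Ur_V$ are conjugate, so $\nu_\ell$ is a trace. Finally, by \eqref{rot}, $\nu_\ell(X)$ is a sum of $\tau(X^\ell)$ roots of unity of order dividing $\ell$. Each of them is congruent to $1$ modulo every prime above $\ell$.
\end{proof}

\subsection{The tube algebra}

For an object $Y$, let
$$T(Y)=\bigoplus_{A\in\cO(\D)}\Hom(Y\otimes A,A\otimes Y).$$
Let $B$ be any object, and let $\id_B=\sum_a\iota_a\pi_a$ be a decomposition of $B$ into simple objects. A morphism $\psi:Y\otimes B\to B\otimes Y$ has the class
$$[\psi]=\sum_a(\pi_a\otimes\id_Y)\,\psi\,(\id_Y\otimes\iota_a)\in T(Y).$$
This class does not depend on the decomposition. For $h:B\to B'$ and $\psi:Y\otimes B'\to B\otimes Y$ we have
\begin{equation}\label{slide}
[\psi\,(\id_Y\otimes h)]=[(h\otimes\id_Y)\,\psi].
\end{equation}
Given $\psi:Y\otimes B\to B\otimes Y$ and $\psi':Y\otimes B'\to B'\otimes Y$, set
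$$[\psi][\psi']=[(\id_B\otimes\psi')(\psi\otimes\id_{B'})].$$
This makes $T(Y)$ an associative algebra, whose unit is $[\id_Y]$ with $B=\one$. Let $\theta_Y=[\id_{Y\otimes Y}]$, with $B=Y$.

\begin{lemma}\label{twist}
The element $\theta_Y$ is invertible, with inverse $[\coev'_Y\,\ev'_Y]$. There is an integer $N\geq1$, depending only on $\D$, such that $\theta_Y^N=1$ for all $Y$.
\end{lemma}

\begin{proof}
Applying \eqref{slide} with $h=\ev'_Y$ gives
$$\theta_Y[\coev'_Y\,\ev'_Y]=[(\id_Y\otimes\coev'_Y)(\id_Y\otimes\ev'_Y)]=[(\ev'_Y\otimes\id_Y)(\id_Y\otimes\coev'_Y)]=1.$$
A unit of a finite dimensional algebra over $\Fb$ has finite order. Let $N$ be a common multiple of the orders of the $\theta_V$ for $V\in\cO(\D)$. If $Y=\bigoplus_jY_j$ with $Y_j$ simple, then $\prod_jT(Y_j)$ is a unital subalgebra of $T(Y)$, and $\theta_Y=(\theta_{Y_j})_j$. Hence $\theta_Y^N=1$.
\end{proof}

\subsection{A transfer matrix}

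Fix an object $X$. For $A,B\in\cO(\D)$, choose a basis of $\Hom(B,A\otimes X)$ and call its elements \emph{horizontal edges} from $A$ to $B$. Also choose a basis of $\Hom(B,X^\ast\otimes A\otimes X)$ and call its elements \emph{vertical edges} from $A$ to $B$.

By composition, the horizontal paths of length $M$ from $\one$ to $\one$ form a basis of $\Hom(\one,X^{\otimes M})$. In the same way, the vertical paths of length $q$ from $A$ to $B$ form a basis of $\Hom(B,Y^\ast\otimes A\otimes Y)$, where $Y=X^{\otimes q}$.

Let $x$ be a horizontal edge from $A$ to $B$, and let $\gamma$ be a vertical edge from $B$ to $B'$. In $\Hom(B',X^\ast\otimes A\otimes X\otimes X)$ there is a unique expansion
\begin{equation}\label{face}
(\id_{X^\ast}\otimes x\otimes\id_X)\,\gamma=\sum_{\gamma',x'}w(x,\gamma;\gamma',x')\,(\gamma'\otimes\id_X)\,x'.
\end{equation}
Here $\gamma'$ is a vertical edge from $A$ to some $A'$, and $x'$ is a horizontal edge from $A'$ to $B'$. We set $w=0$ on quadruples of edges which do not form such a square.

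For a vertical edge $\gamma$ from $\one$ to $\one$, let $u(\gamma)$ be its coefficient in $\coev'_X$, and let $c(\gamma)=\ev_X\gamma\in k$. We set $u=c=0$ on all other vertical edges.

Now apply \eqref{face} $M$ times to the definition of $r_{X,M}$, starting from the last edge of a path. We find that the coefficient of the path $x'_1\cdots x'_M$ in $r_{X,M}(x_1\cdots x_M)$ is
\begin{equation}\label{row}
\sum_{\gamma_0,\ldots,\gamma_M}c(\gamma_0)\prod_{j=1}^Mw(x_j,\gamma_j;\gamma_{j-1},x'_j)\;u(\gamma_M).
\end{equation}

Define an operator $t$ on the span of the closed vertical paths of length $q$. The coefficient of $\gamma'_1\cdots\gamma'_q$ in $t(\gamma_1\cdots\gamma_q)$ is
\begin{equation}\label{column}
\sum_{x_1,\ldots,x_q}\ \prod_{i=1}^qw(x_i,\gamma_i;\gamma'_i,x_{i+1}),\qquad\text{where }x_{q+1}=x_1.
\end{equation}
Let $u_q$ be the vector with coordinates $\prod_iu(\gamma_i)$, and let $c_q$ be the covector with coordinates $\prod_ic(\gamma_i)$. Then
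\begin{equation}\label{grid}
\Tr(r_{X,M}^q)=c_q(t^Mu_q).
\end{equation}
Indeed, both sides are the same sum over the labellings of a grid of squares with $M$ columns and $q$ rows, whose top and bottom are identified. The left side sums by rows, and the right side sums by columns.

This argument uses no property of the weights. So \eqref{grid} remains true when $w$, $u$ and $c$ are replaced by arbitrary weights in a commutative ring, with the same conventions on vanishing, and the two operators are defined by \eqref{row} and \eqref{column}.

\begin{lemma}\label{order}
We have $t^{qN}=\id$.
\end{lemma}

\begin{proof}
The closed vertical paths form a basis of $\bigoplus_B\Hom(B,Y^\ast\otimes B\otimes Y)$. We identify this space with $T(Y)$ by means of $\ev'_Y$. Let $\gamma$ be a closed path based at $B$, and let $x$ be a horizontal edge from $A$ to $B$. Applying \eqref{face} $q$ times, and using $X\otimes Y=Y\otimes X$, we get
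\begin{equation}\label{pull}
(\id_{Y^\ast}\otimes x\otimes\id_Y)\,\gamma=\sum_{x'}(\gamma_{x,x'}\otimes\id_X)\,x'.
\end{equation}
Here $x'$ runs over the horizontal edges ending at $B$, and $\gamma_{x,x'}$ is a linear combination of vertical paths. By \eqref{column}, $t(\gamma)=\sum_x\gamma_{x,x}$.

Put $\pi_x=(\id_A\otimes\ev'_X)(x\otimes\id_{X^\ast}):B\otimes X^\ast\to A$, so that $x=(\pi_x\otimes\id_X)(\id_B\otimes\coev'_X)$. As $x$ runs over the horizontal edges ending at $B$, the $\pi_x$ are the projections of a decomposition of $B\otimes X^\ast$ into simple objects. Let $\iota_x$ be the corresponding inclusions, and let
$$s=(\coev'_X\otimes\id_{X^{\otimes(q-1)}})(\id_{X^{\otimes(q-1)}}\otimes\ev'_X):Y\otimes X^\ast\to X^\ast\otimes Y.$$
Tensor \eqref{pull} on the right with $X^\ast$, and apply $\ev'_X$ to the last two factors. The result is
$$(\id_{Y^\ast}\otimes\pi_x\otimes\id_Y)(\id_{Y^\ast\otimes B}\otimes s)(\gamma\otimes\id_{X^\ast})=\sum_{x'}\gamma_{x,x'}\,\pi_{x'}.$$
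Composing with $\iota_x$ and summing over $x$ gives $t(\gamma)=[\gamma][s]$. Thus $t$ is right multiplication by $[s]$ in $T(Y)$.

Each factor $s$ closes the rightmost strand of $Y$ and opens a new strand on the left. Therefore $[s]^q=[\coev'_Y\,\ev'_Y]=\theta_Y^{-1}$, and Lemma \ref{twist} applies.
\end{proof}

\subsection{Periodicity}

\begin{lemma}\label{continuity}
Let $X$ be any object, and let $M,M'\geq1$ with $M\equiv M'\pmod{q^2N}$. Then $\Br(r_{X,M})\equiv\Br(r_{X,M'})\pmod{pq}$.
\end{lemma}

\begin{proof}
Lift the weights $w$, $u$ and $c$ to $W$ in any way that respects the conventions on vanishing. Let $\tilde r_{X,M}$ and $\tilde t$ be the resulting matrices. By Lemma \ref{order}, $\tilde t^{\,qN}\equiv\id\pmod p$, and hence $\tilde t^{\,q^2N}\equiv\id\pmod{pq}$. Identity \eqref{grid} for the lifted weights now gives
$$\Tr(\tilde r_{X,M}^q)\equiv\Tr(\tilde r_{X,M'}^q)\pmod{pq}.$$
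By Lemma \ref{gauss}, $\Br(r_{X,M}^q)\equiv\Br(r_{X,M'}^q)\pmod{pq}$. Applying a negative power of $\phi$ removes the exponent $q$.
\end{proof}

On idempotents these congruences become equalities.

\begin{lemma}\label{period}
Let $\ell$ and $\ell'$ be primes different from $p$ with $\ell\equiv\ell'\pmod N$. Then $\nu_\ell(e)=\nu_{\ell'}(e)$ for every idempotent $e\in R_W$.
\end{lemma}

\begin{proof}
Let $\lambda=\nu_\ell-\nu_{\ell'}$, and let $Q\geq q^2$. By \eqref{rot},
$$\lambda(X^{\otimes Q})=\Br(r_{X,Q\ell}^Q)-\Br(r_{X,Q\ell'}^Q)$$
for every object $X$. Since $Q\ell\equiv Q\ell'\pmod{q^2N}$, Lemma \ref{continuity} and a power of $\phi$ show that this lies in $pqW$. The classes of objects are dense in $R_p=R\otimes\BZ_p$, so $\lambda(y^Q)\in pqW$ for all $y\in R_p$. As $q$ is arbitrary, we conclude that
\begin{equation}\label{teich}
\lambda(y)=0\qquad\text{if $y\in R_p$ and $y^{p^m}=y$ for some }m\geq1.
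\end{equation}

Let $\varepsilon$ be a primitive idempotent of $R_p$. The ring $\varepsilon R_p\varepsilon$ is local, and its residue ring is a finite division ring, hence a field $\BF_{p^m}$. Apply Hensel's lemma in the subring generated by a lift of a generator of this field. It gives a subring $O\simeq W(\BF_{p^m})$ with unit $\varepsilon$, which maps onto the residue field.

The ring $O$ is spanned over $\BZ_p$ by elements with $y^{p^m}=y$. By \eqref{teich}, $\lambda$ vanishes on $O\otimes_{\BZ_p}W\simeq W^m$. The $m$ minimal idempotents of this ring are primitive in $R_W$, because the quotient of $\varepsilon R_W\varepsilon$ by its radical is $\BF_{p^m}\otimes k\simeq k^m$.

Decomposing $1$ in $R_p$, we thus write $1$ as a sum of orthogonal primitive idempotents of $R_W$ on which $\lambda$ vanishes. By the Krull-Schmidt theorem, every primitive idempotent of $R_W$ is conjugate to one of these. Since $\lambda$ is a trace, it vanishes on all primitive idempotents, and so on all idempotents.
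\end{proof}

\subsection{Proof of Proposition \ref{galois}}

Choose an idempotent $e'\in R\otimes\Qb$ having rank $d_E(e)$ on each $E$. Any trace on $R$ is a linear combination of the $\chi_E$, so $\nu_\ell(e)=\nu_\ell(e')$ for every $\ell$. Write $\sigma(e')=\sum_Uc_UU$, with $U$ running over $\cO(\D)$. Let $F$ be a finite Galois extension of $\BQ$ containing the $c_U$ and the $N$-th roots of unity.

By the Chebotarev density theorem, there are infinitely many primes $\ell\nmid pN$, unramified in $F$, for which some prime $\mathfrak L$ of $\Qb$ above $\ell$ has Frobenius element $\sigma^{-1}$ on $F$. After discarding finitely many of them, we may assume that the $c_U$ are integral at $\mathfrak L$. Then
$$c_U^\ell\equiv\sigma^{-1}(c_U)\pmod{\mathfrak L}.$$
All these primes $\ell$ are congruent modulo $N$. By Lemma \ref{period}, the algebraic number $a=\nu_\ell(e')=\nu_\ell(e)$ is the same for all of them.

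Expand $\tau(\sigma(e')^\ell)$ into words in the simple objects. Since $\tau$ is a trace, the non-constant words fall into groups of $\ell$ equal terms. Using Lemma \ref{indicator}, we obtain
$$\tau(\sigma(e'))=\tau(\sigma(e')^\ell)\equiv\sum_Uc_U^\ell\,\tau(U^\ell)\equiv\sum_U\sigma^{-1}(c_U)\,\nu_\ell(U)=a\pmod{\mathfrak L}.$$
So the fixed algebraic number $\tau(\sigma(e'))-a$ has positive valuation at primes above infinitely many $\ell$, and therefore it is zero. By \eqref{tau},
$$a=\sigma(\tau(e'))=\sum_E\frac{d_E(e)}{\sigma(f_E)}.$$
We may take $\nu=\nu_\ell$ for any of these primes. $\hfill\square$

\section{Formal codegrees and the size of a degenerate category}

We now combine Proposition \ref{galois} with the lemmas of section 2.

\subsection{Proof of Theorem \ref{codegree}}

Suppose first that $\C$ is pivotal. By section \ref{field}, we may assume that $k=\Fb$. Assume that $f=f_E$ does not lie in every prime above $p$, and choose the embedding of $\Qb$ so that $v(f)=0$.

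Pick a primitive idempotent $e\in R_W$ with $d_E(e)>0$. By Lemma \ref{local}(b), $b(e)=1$. So $e$ has the same ranks as the idempotent $e_\rho$ of \eqref{unit}, where we take $\rho$ to be integral. Given $\sigma\in\Gal(\Qb/\BQ)$, let $\nu$ be as in Proposition \ref{galois}. Since $\nu$ is a trace,
$$\frac f{\sigma(f)}=f\,\nu(e)=f\,\nu(e_\rho)=\sum_{U\in\cO(\C)}\rho(U^\ast)_{11}\,\nu(U).$$
This is an algebraic integer. The same is true with $\sigma^{-1}$ in place of $\sigma$, and applying $\sigma$ to that statement shows that $\sigma(f)/f$ is an algebraic integer too. Hence $f$ is a $d$-number. Since it avoids one prime above $p$, it avoids all of them.

Now suppose that $p$ is odd and $\C$ is arbitrary. By Lemma \ref{half}, $2f$ is a formal codegree of the pivotal category $\tilde\C$. The dichotomy for $2f$ implies the dichotomy for $f$. $\hfill\square$

The theorem can exclude characteristics on which the lifting theorem is silent.

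\begin{example}
Consider the fusion ring with basis $1,X,Y$ and
$$X^2=1+2X+2Y,\qquad XY=YX=2X+3Y,\qquad Y^2=1+3X+3Y.$$
Its characters send $(X,Y)$ to $(1,-1)$ and to $(2\pm\sqrt7,3\pm\sqrt7)$. The formal codegrees are $3$ and $28\pm10\sqrt7$. Since $3$ is among them, the fusion rules do not force a categorification in characteristic $3$ to be non-degenerate. However, $28+10\sqrt7$ has norm $84$ and trace $56$, so it lies in exactly one of the two primes of $\BQ(\sqrt7)$ above $3$. By Theorem \ref{codegree}, the ring has no categorification in characteristic $3$.
\end{example}

\subsection{Proof of Theorem \ref{main}}

A degenerate category is not $\Ve$, so $\FP(\C)\geq2$. This settles the case $p=2$. Assume that $p$ is odd, and put $\Delta=\FP(\C)$. The sphericalization $\tilde\C$ is degenerate. Let $\D$ be a specialization of it to $\Fb$ as in section \ref{field}, so that $R=K(\D)=K(\tilde\C)$. Write $f_E=2g_E$ as in Lemma \ref{half}, and note that $v(\sigma f_E)=v(\sigma g_E)$ for all $\sigma$.

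The numbers $g_E$ may have fractional valuations, so we work with a symmetric function of several of them. Let $F$ be a finite Galois extension of $\BQ$ containing all the $g_E$, and let $\Gamma$ be its Galois group. For $x\in F^\times$, put
$$\bar v(x)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}v(\sigma x)=\frac{v(N_{F/\BQ}(x))}{|\Gamma|}.$$

Write $1=e_1+\cdots+e_m$ as a sum of orthogonal primitive idempotents of $R_W$. Then $\sum_id_E(e_i)=\dim(E)$. The product $\prod_Eg_E^{\dim(E)}$ is rational, so $\bar v$ and $v$ agree on it. Together with Lemma \ref{local}(a), this gives
\begin{equation}\label{average}
\sum_i\sum_Ed_E(e_i)\,\bar v(g_E)=\sum_i\sum_Ed_E(e_i)\,v(g_E)\geq\sum_i(b(e_i)-1).
\end{equation}

If $b(e_i)=1$ and $d_E(e_i)=1$, then Proposition \ref{galois} gives $1/\sigma(f_E)\in W$ for all $\sigma$, so $\bar v(g_E)=0$. Such an index $i$ contributes zero to both ends of \eqref{average}. By Lemmas \ref{bad} and \ref{local}(b), at least one index has $b(e_i)\geq2$. Hence one of the idempotents, say $e$, satisfies
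$$b:=b(e)\geq2\qquad\text{and}\qquad\sum_Ed_E(e)\,\bar v(g_E)\geq b-1.$$

Let $g_1,\ldots,g_b$ be the list in which each $g_E$ occurs $d_E(e)$ times, and put
$$\alpha=\sum_{j=1}^b\prod_{i\neq j}g_i=g_1\cdots g_b\left(\frac1{g_1}+\cdots+\frac1{g_b}\right).$$
By Lemma \ref{half}, $\alpha$ is an algebraic integer and $0<\sigma(\alpha)\leq b\Delta^{b-1}$ for all $\sigma\in\Gamma$. By Proposition \ref{galois}, $\sum_j1/\sigma(g_j)\in W$, so
$$v(\sigma\alpha)\geq\sum_jv(\sigma g_j)\qquad\text{for all }\sigma\in\Gamma.$$
Averaging over $\sigma$ gives $\bar v(\alpha)\geq b-1$. Thus the norm of $\alpha$ is a positive integer divisible by $p^{(b-1)|\Gamma|}$, and it is at most $(b\Delta^{b-1})^{|\Gamma|}$. Since $b\leq2^{b-1}$, we conclude that
$$p^{b-1}\leq b\Delta^{b-1}\leq(2\Delta)^{b-1}.$$
So $p\leq2\Delta$. Equality is impossible, because $\Delta$ is an algebraic integer and $p$ is odd. $\hfill\square$

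\end{document}
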